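\documentclass[a4paper,10pt]{siamltex}
\usepackage{amsmath,amssymb}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\L{{\bf L}}
\def\bu{{\bf u}}
\def\rmi{\mathrm{i}}
\def\calO{\mathcal{O}}
\def\DT{\Delta T}
\def\eps{\varepsilon}
\def\cW{\mathcal{W}}
\def\cZ{\mathcal{Z}}
\def\cR{\mathcal{R}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\fm{\mathfrak{m}}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{remark}{Remark}

\begin{document}
\title{Bistability and hysteresis in a two-fluid model for tokamak plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a viscous two-temperature fluid model for the edge of a tokamak plasma. Its laminar state is stable at large temperature difference, a regime that has been interpreted as the H-mode. We prove that the model exhibits hysteresis. For an open set of parameters, with short poloidal period and small viscosity, the stable laminar state coexists with two asymptotically stable travelling waves. These waves carry a self-generated sheared $E\times B$ flow and a larger flux of hot plasma. Their stability holds for the full nonlinear equations and for perturbations without any symmetry. The proof reduces the problem to a damped Klein-Gordon equation coupled to slowly diffusing mean fields, and rests on a coercivity estimate for a Schr\"odinger-Newton boundary layer.
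\end{abstract}

\section{Introduction}

This paper concerns the coexistence of stable confinement regimes in the system
\begin{equation}\label{eq1}
\left\{
\begin{aligned}
\partial_t\rho^\pm&=T^\pm\partial_{x_2}\rho^\pm-E^\perp\cdot\nabla\rho^\pm+\nu\nabla^2\rho^\pm,\\
E&=-\nabla V,\qquad -\nabla^2V=\rho^++\rho^--1,
\end{aligned}
\right.
\end{equation}
on $\Omega=[0,L_1]\times\R/L_2\Z$, where $E^\perp=(E_2,-E_1)$ and $\nu>0$. The unknowns $\rho^\pm$ are the densities of a hot and a cold phase. On the walls $x_1=0,L_1$ we require $V=0$ and $\rho=\rho_{ss}$, where
\[
\rho_{ss}=(1-x_1/L_1,\;x_1/L_1)
\]
is the laminar steady state. We write $\DT=T^+-T^-$ and $\ell=L_2/L_1$.

Han-Kwan \cite{HK} derived the inviscid model. He showed that $\rho_{ss}$ is unstable for small $\DT>0$ and stable for large $\DT$, and related the second regime to the high confinement mode of tokamaks \cite{Wagner}. Zhelyazov, Han-Kwan and Rademacher \cite{ZHR} introduced the viscosity. For $\ell\le2\sqrt2$ and small $\nu$ they found that $\rho_{ss}$ is linearly unstable in an interval $(\DT_1,\DT_2)$, with
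\[
\DT_2<\DT_0:=\ell^2L_1/\pi^2,
\]
and that it attracts all solutions if $\DT>\DT_*:=4L_1/\pi^2$. They looked for subcritical bifurcations, which would account for the gap between $\DT_2$ and $\DT_*$, but found only supercritical ones. They left the relation to the L-H transition open, and named hysteresis as one of the experimental facts by which a model should be judged.

Hysteresis requires a second \emph{attractor} at parameters where $\rho_{ss}$ is stable. The mere existence of a non-laminar solution there is not enough, since that solution may be unstable. We construct such an attractor. Our results can be described as follows.

\paragraph{Bistability (Theorem \ref{t:main})} For an open set of parameters with $\DT_0<\DT<\DT_*$, system \eqref{eq1} has at least three attractors: $\rho_{ss}$, and two travelling waves that are mirror images of each other. Each wave carries a mean poloidal flow close to a Couette profile, although nothing in the equations or at the walls imposes a shear. The waves transport more hot plasma than $\rho_{ss}$, and their linearization has a weakly damped oscillatory mode.

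\paragraph{Hysteresis (Corollary \ref{c:hyst})} If $\DT$ is raised slowly beyond $\DT_*$ and lowered again, a plasma that starts on a wave follows the waves on the way up through the bistable interval, but is laminar on the way down. Thus the state of poorer confinement survives above the temperature difference down to which the laminar state survives. This is the direction of the hysteresis in experiments.

\medskip
The mechanism is a feedback loop. A shear flow destabilizes the laminar profile in a narrow window of shear rates, in which two waves trapped at opposite walls resonate. The Reynolds stress of the growing mode reinforces the shear. At the \emph{upper} edge of the window the feedback is restoring: when viscosity lowers the shear into the window, the mode grows and pushes it back out.

Several ingredients have predecessors. Shear generation by tilted convection cells goes back at least to \cite{HoK}. Predator-prey models for fluctuations and shear were proposed in \cite{DLCT}. Hysteresis has been found in such phenomenological models \cite{BDS,MD}, and numerically in drift wave equations \cite{GLK,GG}. The resonance is the one known for shallow water Couette flow \cite{Sat,HY} and for the Klein-Gordon equation in a strong potential \cite{SSW}. Our boundary layer profile solves the problem for antisymmetric states of the one-dimensional Schr\"odinger-Newton equation, whose existence was shown in \cite{CS}. We are not aware of an earlier proof of bistability for \eqref{eq1} or for a comparable drift-fluid equation.

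The result is asymptotic. We take $\ell$ small and $\nu$ of order $\ell^4L_1^2$. The bistable interval that we obtain is an arbitrarily large multiple of $\DT_0-\DT_2$, but its length relative to $\DT_2$ is of order $\ell^2$. We do not determine the basins of attraction or the point where the stable branch ends.

\medskip
The results are stated in \S\ref{s:main}. In \S\ref{s:ref} we separate the mean fields, the first harmonic and a remainder. Section \ref{s:spec} gives a criterion for a steady state of the resulting amplitude system to yield a stable wave of \eqref{eq1}. We construct sheared steady states in \S\ref{s:steady} and verify the criterion in \S\ref{s:stab}. The proofs are completed in \S\ref{s:proof}.

\section{Bistability and hysteresis}\label{s:main}

We replace $(\ell,\DT,\nu)$ by
\begin{equation}\label{e:par}
\eps=\frac\ell\pi,\qquad \mu=\frac1{\eps^2}\Big(1-\frac{\DT_0}{\DT}\Big),\qquad n=\frac{4\nu}{\eps^2L_1\DT}.
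\end{equation}
Then $\mu>0$ means $\DT>\DT_0$, and $\DT_2$ corresponds to $\mu=-\pi^2/4-n^2+\calO(\eps^2)$. Distances are measured in the phase space $\rho_{ss}+H^1_0(\Omega)^2$. We call a travelling wave \emph{asymptotically stable} if the set of its $x_2$-translates is Lyapunov stable, and every solution starting near this set converges exponentially to a translate of the wave. A bar over a field on $\Omega$ denotes its poloidal average. The flux of hot plasma, relative to the laminar flux, is $\mathrm{Nu}=-L_1\partial_{x_1}\overline{\rho^+}|_{x_1=0}$.

\begin{theorem}\label{t:main}
Let $0<\eta<1/(4\pi^2)$. There is $\mu_0>0$ such that for every $\mu_1>\mu_0$ there is $n_1>0$, and for every $n_0\in(0,n_1)$ there is $\ell_0>0$, for which the following holds whenever
\[
0<\ell<\ell_0,\qquad \mu_0\le\mu\le\mu_1,\qquad n_0\le n\le n_1 .
\]
\begin{enumerate}
\item The laminar state $\rho_{ss}$ is exponentially stable.
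\item System \eqref{eq1} has two asymptotically stable travelling waves with velocity $-(T^++T^-)/2$. They depend continuously on $(\mu,n)$.
\item With $v_0=\frac12\DT\sqrt{1-\DT_0/\DT}$, and with one sign for each wave,
\[
\Big|\overline{\partial_{x_1}V}\pm v_0\Big(\frac{2x_1}{L_1}-1\Big)\Big|\le\eta v_0,\qquad
\Big|\mathrm{Nu}-1-\frac{\ell^2}{2\pi^2}\Big|\le\eta\ell^2 .
\]
\item The linearization in each wave has a pair of eigenvalues with $|\Im\lambda|\asymp\ell\,\DT/L_1$ and $-\Re\lambda\asymp\ell^2\DT/L_1$ as $\ell\to0$.
\end{enumerate}
\end{theorem}

For fixed $L_1,L_2,\nu$, the number $n$ changes only by a factor $1+\calO(\ell^2)$ while $\mu$ runs through $[\mu_0,\mu_1]$. Hence the theorem applies along whole intervals of $\DT$.

\begin{corollary}\label{c:hyst}
Fix $L_1,L_2,\nu$ and an interval $J=[\DT_a,\DT_b]$ along which Theorem \ref{t:main} applies, and let $\eta'>0$. There is a step function $\DT(t)$, with steps smaller than $\eta'$, which rises from $\DT_a$ to a value above $\DT_*$ and then falls back to $\DT_a$, and which has the following property. The solution starting on one of the waves stays within $\eta'$ of the translates of the current wave as long as $\DT(t)\in J$ on the way up. It stays within $\eta'$ of $\rho_{ss}$ on the whole way down.
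\end{corollary}

\section{Reformulation and setting}\label{s:ref}

Put $d=L_2/2\pi$ and
\[
x=\frac{x_1-L_1/2}d,\qquad y=\frac{x_2+(T^++T^-)t/2}d,\qquad t'=\frac{\DT}{2d}\,t,\qquad V=\frac{d\,\DT}2\,\psi .
\]
Write the sum and the difference of $\rho^+-\rho^+_{ss}$ and $\rho^--\rho^-_{ss}$ as $\frac{\DT}{2d}\omega$ and $\frac{\DT}{2d}\theta$. With $\{f,g\}=f_xg_y-f_yg_x$ and $R=1-\mu\eps^2$, system \eqref{eq1} becomes
\begin{equation}\label{eq2}
\left\{
\begin{aligned}
\partial_{t'}\omega+\{\psi,\omega\}&=\partial_y\theta+n\eps\nabla^2\omega,\qquad -\nabla^2\psi=\omega,\\
\partial_{t'}\theta+\{\psi,\theta\}&=\partial_y(\omega-R\psi)+n\eps\nabla^2\theta,
\end{aligned}
\right.
\end{equation}
for $|x|<1/\eps$ and $y\in\R/2\pi\Z$, with homogeneous Dirichlet conditions. We abbreviate this as $\partial_{t'}\bu=\L\bu+\cB(\bu,\bu)$, where $\bu=(\omega,\theta)$ and $\cB(\bu_1,\bu_2)=-\{\psi_1,\bu_2\}$.

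Odd reflection in the walls makes \eqref{eq2} a problem on a torus. In particular, steady states and eigenfunctions are smooth after reflection. On the mode $\sin(k(\eps x+1))e^{\rmi my}$, with $2k/\pi\in\{1,2,\dots\}$, the operator $\L$ acts by the matrix
\begin{equation}\label{e:symb}
\begin{pmatrix}-n\eps K&\rmi m\\ \rmi m(1-R/K)&-n\eps K\end{pmatrix},\qquad K=m^2+\eps^2k^2 .
\end{equation}
For $\mu>0$ both eigenvalues have real part $-n\eps K$. The system has the symmetries
\begin{equation}\label{e:sym}
(\omega,\theta)\mapsto(\omega,-\theta)(-x,\pi-y),\qquad(\omega,\theta)\mapsto(-\omega,\theta)(x,-y).
\end{equation}
We call a state \emph{symmetric} if it is fixed by the first one. The second one reverses the mean flow.

Let $X=\eps x\in(-1,1)$ and $\tau=\eps t'=t\DT/L_1$, and let a prime on a function of $X$ denote $\partial_X$. We decompose
\begin{equation}\label{e:dec}
\begin{aligned}
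\psi&=\Psi(X)+\eps\big(a(X)e^{\rmi y}+\mathrm{c.c.}\big)+\eps^{7/4}\psi_r,\\
\theta&=\eps\Theta(X)+\eps^2\big(-\rmi b(X)e^{\rmi y}+\mathrm{c.c.}\big)+\eps^{7/4}\theta_r,
\end{aligned}
\end{equation}
where $\psi_r,\theta_r$ contain the harmonics $|m|\ge2$. Our unknowns are
\[
w=(a,b),\qquad Z=(U,g)=(\Psi',-\Theta'),\qquad r=(-\nabla^2\psi_r,\theta_r).
\]
Here $a,b$ are complex sine series, and $U,g$ are real cosine series with mean zero. Let $\cW^s$ and $\cZ^s$ be the corresponding spaces $H^{s+1}\times H^s$. Let $\cR^s$ be the space of $r$ with the $H^s$-norm in the variables $(X,y)$. In a symmetric state $U$ is odd, $g$ is even and $w(-X)=-\overline{w(X)}$.

We take the $e^{\rmi y}$-component of \eqref{eq2}, and use the averaged equations
\begin{equation}\label{e:avg}
(\partial_{t'}-n\eps\partial_x^2)\overline{\psi_x}=\partial_x\overline{\psi_x\psi_y},\qquad
(\partial_{t'}-n\eps\partial_x^2)\overline\theta=\partial_x\overline{\psi_y\theta}.
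\end{equation}
This gives the exact system
\begin{equation}\label{eq3}
\left\{
\begin{aligned}
\partial_\tau w&=A_\eps(Z)w+Q_1(w,r),\\
\eps^{-2}\partial_\tau Z&=nZ''+N(w)+Q_2(r),\\
\eps\,\partial_\tau r&=\L r+Q_3(w,Z,r).
\end{aligned}
\right.
\end{equation}
With $P=1-\eps^2\partial_X^2$, its main terms are
\[
A_\eps(Z)w=\begin{pmatrix}P^{-1}b-nPa-\rmi Ua-2\rmi\eps^2P^{-1}(U'a)'\\ a''+(g-\mu)a-nPb-\rmi Ub\end{pmatrix},\qquad
N(w)=\begin{pmatrix}2\Im(\bar aa'')\\2\Re(\bar ab)''\end{pmatrix}.
\]
The $Q_j$ are quadratic, and every term of $Q_1$ and $Q_2$ contains a factor $r$. The equation $\partial_\tau w=A_0(Z)w$ is the damped Klein-Gordon equation $(\partial_\tau+n+\rmi U)^2a=a''+(g-\mu)a$.

\begin{lemma}\label{l:est}
Let $s\ge4$ and $D_\eps=A_\eps(0)$. The following holds as $\eps\to0$, locally uniformly in $\mu,n>0$.
\begin{enumerate}
\item $D_\eps^{-1}$ converges in norm on $\cW^s$ to the compact operator $D_0^{-1}$. The bilinear maps $D_\eps^{-1}(A_\eps(Z)-D_\eps)w$ from $\cZ^s\times\cW^s$ to $\cW^s$ converge in norm to the one for $\eps=0$.
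\item $\L^{-1}$ and $\partial_y\L^{-1}$ are uniformly bounded on $\cR^s$. The quadratic maps $D_\eps^{-1}Q_1$, $Q_2$, $\L^{-1}Q_3$ from $\cW^s\times\cZ^s\times\cR^s$ to $\cW^s$, $\cZ^{s-2}$, $\cR^s$, respectively, have norm $\calO(\eps^{1/4})$.
\item $Q_3(w,Z,0)$ is independent of $Z$, and $\|\L^{-1}Q_3(w,Z,0)\|_{\cR^s}\le C\eps^{9/4}\|w\|^2_{\cW^{s+2}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the wavenumber $k$ we have $P=1+\eps^2k^2$ and
\[
D_\eps^{-1}(f_1,f_2)=-\delta_k^{-1}\big(nP^2f_1+f_2,\;nP^2f_2-(k^2+\mu)Pf_1\big),\qquad\delta_k=n^2P^3+k^2+\mu .
\]
With $\kappa=\eps^{3/2}k$ we have $\delta_k\asymp k^2(1+\kappa)^4$ and $P/k=k^{-1}+\eps^{1/2}\kappa$. So in the variables $(ka,b)$ all entries of $D_\eps^{-1}$ are bounded by $C(k^{-1}+\eps^{1/2})$. They also converge for each $k$, and therefore uniformly in $k$. The multiplier $\eps^2k^2/P$ is bounded by $1$ and tends to zero for each $k$. This proves the first claim.

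Write $\calO_j(\eps^p)$ for a quadratic term of norm $\calO(\eps^p)$ with values in $H^{s-j}$. Each Poisson bracket contributes a factor $\eps$, through $\partial_x=\eps\partial_X$. The first harmonic of $\omega$ is $\eps a-\eps^3a''$. Thus $Q_1=(P^{-1}q_1,q_2)$ with
\[
q_1=\calO_1(\eps^{7/4})+\calO_2(\eps^{15/4}),\qquad q_2=\calO_1(\eps^{3/4}).
\]
In the variables $(ka,b)$, the multipliers that $D_\eps^{-1}$ applies to $q_1$ and $q_2$ are bounded by $C(1+\kappa)^{-3}$ and $C(k^{-1}+\eps(1+\kappa)^{-2})$. Recovering $j\le2$ derivatives therefore costs $\eps^{-3j/2}$ for $q_1$, and recovering one costs $\eps^{-1/2}$ for $q_2$. This gives the bound for $D_\eps^{-1}Q_1$. Since $\nabla\psi_r$ is bounded in $H^s$ by $r$, \eqref{e:avg} gives the bound $\eps^{7/2-3}$ for $Q_2$.

For $|m|\ge2$ the inverse of \eqref{e:symb} is bounded by $C(|m|+\eps^3(k^2+m^2))^{-1}$. So $\L^{-1}$ absorbs one $\partial_y$ at no cost, or $j\le2$ arbitrary derivatives at cost $\eps^{-3j/2}$. The self-interaction of the first harmonic contributes $\calO_2(\eps^{13/4})+\calO_1(\eps^{9/4})$ to $Q_3$; for the first term note that $\{\psi,\psi\}=0$. Transport by the mean flow contributes $-\eps\partial_y(Ur)$. All other terms contain $r$ and are $\calO_1(\eps^2)+\calO_2(\eps^4)$. The remaining claims follow.
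\end{proof}

\section{Spectrum of the linearization}\label{s:spec}

Let $(w_*,Z_*)$, with $w_*\ne0$, be a smooth symmetric solution of
\begin{equation}\label{e:amp}
A_0(Z)w=0,\qquad nZ''+N(w)=0 .
\end{equation}
Put $A=A_0(Z_*)$. For $z=(u,\gamma)$, let $f_z=(-\rmi ua_*,\gamma a_*-\rmi ub_*)$ be the derivative of $A_0(Z)w_*$ in the direction $z$. Suppose that $0$ is an algebraically simple eigenvalue of the complex-linear operator $A$, with spectral projection $\Pi f=l(f)w_*$. We define
\[
\begin{gathered}
\sigma z=\Re\, l(f_z),\qquad \Phi=2N(w_*),\\
G(\lambda)z=N'(w_*)(\lambda-A)^{-1}(1-\Pi)f_z,\qquad S=n\partial_X^2+G(0).
\end{gathered}
\]
Here, and in all eigenvalue problems for \eqref{eq3}, we regard $\cW^s$ as a real space and complexify. The map $G(\lambda):\cZ^s\to\cZ^{s-2}$ is compact. The functional $\sigma$ gives the change of the growth rate of the wave caused by a change of the mean fields, and $\Phi$ is the forcing of the mean fields by the wave.

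\begin{hypothesis}\label{h:1}
\begin{itemize}
\item[(i)] The only eigenvalue of $A$ with $\Re\lambda\ge0$ is $0$, and it is algebraically simple.
\item[(ii)] $\sigma\Phi<0<\sigma S\Phi$.
\item[(iii)] If $\Lambda z=Sz+c\Phi$ and $\sigma z=0$, with $\Re\Lambda\ge0$, then $z=0$ and $c=0$.
\end{itemize}
\end{hypothesis}

\begin{theorem}\label{t:red}
Assume Hypothesis \ref{h:1}. For small $\eps$, system \eqref{eq2} has a steady state $\bu_\eps$ with $(w_\eps,Z_\eps)\to(w_*,Z_*)$ and $r_\eps=\calO(\eps^{9/4})$ in $\cW^s\times\cZ^s\times\cR^s$, for every $s$. The linearization in $\bu_\eps$ has the algebraically simple eigenvalue $0$, with eigenfunction $\partial_y\bu_\eps$. All other eigenvalues have negative real part. In the time $\tau$, two of them satisfy
\begin{equation}\label{e:pair}
\Im\lambda=\pm\eps(\varpi+o(1)),\qquad\Re\lambda=-\eps^2\Big(\frac{\sigma S\Phi}{2\varpi^2}+o(1)\Big),\qquad\varpi^2=-\sigma\Phi .
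\end{equation}
For a continuous family $(w_*,Z_*)$ over a compact set of $\mu,n>0$, these statements hold uniformly and $\bu_\eps$ is continuous in $(\mu,n)$.
\end{theorem}

\begin{proof}[Theorem \ref{t:red}]
All estimates below are locally uniform in the parameters.

\paragraph{Existence} Apply $D_\eps^{-1}$, $(n\partial_X^2)^{-1}$ and $\L^{-1}$ to the three steady equations in \eqref{eq3}, and restrict to symmetric states. By Lemma \ref{l:est} the resulting maps converge in $C^1$ on bounded sets. The derivative of the limit at $(w_*,Z_*,0)$ is a triangular isomorphism plus a compact operator. An element of its kernel satisfies $r=0$ and $Aw+f_z=0$. Hence $\sigma z=0$ and $w=cw_*-A^{-1}(1-\Pi)f_z$, where $c$ is real by symmetry. The second equation then reads $Sz+c\Phi=0$, so the kernel is trivial by (iii).

The contraction principle gives a locally unique solution, continuous in the parameters. By uniqueness it does not depend on $s$. Parts 2 and 3 of Lemma \ref{l:est} give $r_\eps=\calO(\eps^{9/4})$.

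\paragraph{Large eigenvalues} We claim that eigenvalues with $\Re\lambda\ge0$ satisfy $|\lambda|\le\lambda_0$, with $\lambda_0$ independent of $\eps$. In this step we use the variables $(x,y)$ and $L^2$-norms. Split an eigenfunction into its average $(\bar\omega,\bar\theta)$, with mean flow $\bar U$, and its oscillating part $\bu=(\omega,\theta)$, with potential $\psi$. A tilde marks oscillating parts of the steady state.

The energy of \cite{HK,ZHR} is the symmetric form $\cE(\bu_1,\bu_2)=\langle\theta_1,\theta_2\rangle+\langle\omega_1-R\psi_1,\omega_2\rangle$. It is positive on oscillating functions, and $\Re\cE(\bu,\L\bu)=-n\eps\cD^2$, where
\[
\cD^2=\|\nabla\theta\|^2+\sum(K-R)|\omega_{k,m}|^2 .
\]
Since $K-R\ge\max(\eps^2k^2,\mu\eps^2K)$ for $m\ne0$,
\begin{equation}\label{e:D}
\|\theta\|_{H^1}+\|\omega-R\psi\|_{H^1}+\|\omega_x\|+\eps\|\omega\|\le C\cD .
\end{equation}

For real fields $\cE(\bu,\cB(\bu,\bu))=0$. Polarizing this identity gives
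\[
\cE\big(\bu,\cB(\bu_\eps,\bu)+\cB(\bu,\bu_\eps)\big)=\langle\theta_\eps,\{\psi,\theta\}\rangle+\langle\Xi,\{\psi,\omega\}\rangle,\qquad\Xi=\omega_\eps-R\psi_\eps .
\]
By \eqref{e:dec} we have $|\nabla\theta_\eps|+|\bar\Xi_{xx}|\le C\eps^2$ and $|\nabla\tilde\Xi|\le C\eps^3$. Integration by parts gives $\langle\bar\Xi,\{\psi,\omega\}\rangle=\langle\bar\Xi_{xx},\psi_x\psi_y\rangle$. In the other terms we move the bracket onto $\theta_\eps$ and $\tilde\Xi$. By \eqref{e:D}, the right hand side is then at most $C\eps^2\|\nabla\psi\|\cD$. We apply this to the real and imaginary parts of $\bu$.

The averaged part of the eigenfunction solves the linearization of \eqref{e:avg}. We have $|\partial_x^j\partial_y^i\tilde\psi_\eps|\le C\eps^{1+j}$ and $|\partial_x^j\tilde\theta_\eps|\le C\eps^{2+j}$. So by \eqref{e:D} the two right hand sides are bounded by $C\eps\cD$, in $H^1$ and in $L^2$ respectively. As $\Re\lambda\ge0$, this gives $\|\bar U\|_{H^1}+\|\bar\theta\|\le C\cD/|\lambda|$. The averaged part enters the equation for $\bu$ through
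\[
{\bf f}=\partial_y\tilde\psi_\eps\,\partial_x(\bar\omega,\bar\theta)-\bar U\partial_y\tilde\bu_\eps,\qquad\|{\bf f}\|_{H^{-1}}\le C\eps\cD/|\lambda| .
\]
Pairing the equation for $\bu$ with $\bu$ in $\cE$ now yields
\[
n\eps\cD^2\le C\eps^2\|\nabla\psi\|\cD+C\eps\cD^2/|\lambda| .
\]
For large $|\lambda|$ we get $\cD\le C\eps\|\nabla\psi\|$, hence $\|\theta\|+\eps\|\omega\|\le C\eps\|\nabla\psi\|$. Finally, pair the equation for $\omega$ with $\psi$, and use $|\nabla\psi_\eps|+|\nabla\omega_\eps|\le C\eps$. This gives $\eps|\lambda|\,\|\nabla\psi\|^2\le C\eps\|\nabla\psi\|^2$. If $\psi=0$, then $\cD=0$ and the eigenfunction vanishes. The claim follows.

\paragraph{Reduction} It suffices to show that the operator induced on the quotient by $\partial_y\bu_\eps$ has no eigenvalue with $\Re\lambda\ge0$. Let $\Sigma$ be the union of $\{|\lambda|\le\lambda_0,\ \Re\lambda\ge0\}$ and a small disc around $0$. The translation mode has components $(\rmi w_\eps,0,\partial_yr_\eps)$. We may therefore represent an eigenvector of the quotient as $(cw_\eps+v,z,r)$, with $v\in\ker\Pi$. The eigenvalue equation holds up to $c_2$ times the translation mode, for some $c_2$.

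Treat $c_1=\lambda c$ as an independent unknown. After applying $D_\eps^{-1}$, the main part of the $w$-equation converges in norm to
\[
(c_1,c_2,v)\mapsto D_0^{-1}\big[c_1w_*+c_2\rmi w_*+(\lambda-A)v\big].
\]
By (i) this is invertible for $\lambda\in\Sigma$. After applying $\L^{-1}$, the $r$-equation is the identity up to $\calO(\eps^{1/4})$, and the couplings between the two equations are $\calO(\eps^{1/4})$. So we can solve for $(c_1,c_2,v,r)$ in terms of $(c,z)$, holomorphically in $\lambda$.

The source term proportional to $c$ is $\calO(\eps^{9/4})$ in the $r$-equation, by Lemma \ref{l:est}. In the $w$-equation it is $\calO(\eps^{1/4}\|r_\eps\|)=\calO(\eps^{5/2})$, because $A_\eps(Z_\eps)w_\eps=-Q_1(w_\eps,r_\eps)$. With $\Lambda=\lambda/\eps^2$, the eigenvalue problem is thus equivalent to
\begin{equation}\label{e:red}
\lambda c=\iota_\eps(\lambda)c+\sigma_\eps(\lambda)z,\qquad\Lambda z=S_\eps(\lambda)z+c\,\Phi_\eps(\lambda),\qquad \iota_\eps=\calO(\eps^{5/2}).
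\end{equation}
The coefficients are holomorphic in $\lambda$ and real for real $\lambda$. Uniformly on $\Sigma$ and for each $s$, we have $\sigma_\eps\to\sigma$, $\Phi_\eps\to\Phi$, and $S_\eps(\lambda)\to n\partial_X^2+G(\lambda)$ in norm from $\cZ^s$ to $\cZ^{s-2}$.

\paragraph{Bounded $\Lambda$} Suppose that \eqref{e:red} has solutions with $|c|+\|z\|_{\cZ^s}=1$, $\Re\Lambda\ge0$ and $\Lambda$ bounded, along a sequence $\eps\to0$. Since $G(0)$ is compact, a subsequence converges to a nontrivial solution of the problem in (iii). This is impossible.

\paragraph{Unbounded $\Lambda$} Let $\eps\to0$ and $\Lambda\to\infty$, with $|\arg\Lambda|\le3\pi/4$ and $\lambda\in\Sigma$. The operators $(\Lambda-n\partial_X^2)^{-1}:\cZ^{s-2}\to\cZ^s$ are uniformly bounded and tend to zero strongly. By compactness of $G$, the same holds for $(\Lambda-S_\eps)^{-1}$. So $c\ne0$ for an eigenvector. Since $S_\eps^2\Phi_\eps$ is precompact in $\cZ^{s-2}$, \eqref{e:red} reduces to
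\begin{equation}\label{e:char}
\lambda=\iota_\eps+\sigma_\eps(\Lambda-S_\eps)^{-1}\Phi_\eps=\iota_\eps+\frac{\sigma_\eps\Phi_\eps}\Lambda+\frac{\sigma_\eps S_\eps\Phi_\eps+o(1)}{\Lambda^2}.
\end{equation}
We multiply by $\Lambda$ and use $\iota_\eps\Lambda=\calO(\eps^{1/2})$. This gives $\lambda^2=-\eps^2(\varpi^2+o(1))$. By Cauchy's estimate, $\sigma_\eps\Phi_\eps=-\varpi_\eps^2+o(|\lambda|)$ with real $\varpi_\eps\to\varpi$. The real part of \eqref{e:char} is therefore
\[
\Big(1+\frac{\eps^2\varpi_\eps^2}{|\lambda|^2}\Big)\Re\lambda=-\eps^2\Big(\frac{\sigma S\Phi}{\varpi^2}+o(1)\Big).
\]
This is \eqref{e:pair}, and $\Re\lambda<0$ by (ii). Such eigenvalues do exist, by Hurwitz's theorem applied to \eqref{e:char} in the variable $\lambda/\eps$ near $\pm\rmi\varpi$.
\end{proof}

\section{Sheared steady states}\label{s:steady}

Let $\langle\cdot\rangle$ denote the mean value. For $n>0$, system \eqref{e:amp} is equivalent to $b=(n+\rmi U)a$, $g=-2(|a|^2-\langle|a|^2\rangle)$ and
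\begin{equation}\label{e:st}
Ha+n^2a+2\rmi nUa=0,\qquad U''+4|a|^2U=0,
\end{equation}
where
\[
H=-\partial^2+W,\qquad W=\mu-g-U^2 .
\]
We first solve \eqref{e:st} for $n=0$ and large $\mu$, with $a$ and $U$ real and odd.

Put $\mu=h^3$ and $\xi=h(X+1)$. Divide $a,U,n$ by $h$ and $b,g,\mu$ by $h^2$. This preserves the form of \eqref{e:amp} and \eqref{e:st}, as well as the properties to be proved in \S\ref{s:stab}. The interval becomes $(0,2h)$, and $\mu$ becomes $h$. By oddness it suffices to work on $(0,h)$, with
\[
a(0)=a(h)=0,\qquad U'(0)=U(h)=0 .
\]
A solution is \emph{positive} if $a,U>0$ in $(0,h)$. We write
\[
\varphi_h=2\sqrt h\,a,\qquad\hat U=U/\sqrt h,\qquad\mathcal I(a)=\int_0^h(a'^2+\xi a^2)\Big/\int_0^ha^2 .
\]
The limit $h\to\infty$ is the Schr\"odinger-Newton problem on $(0,\infty)$,
\begin{equation}\label{e:SN}
\varphi''+2Y\varphi=0,\quad Y''=-\varphi^2,\quad\varphi(0)=Y'(0)=0,\quad\varphi>0,\quad\int_0^\infty\varphi^2=1,
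\end{equation}
where $\varphi$ and $\varphi'$ decay exponentially. Let $H_\infty=-\partial^2-2Y$, with Dirichlet condition. It has compact resolvent, and $\varphi$ is its ground state, with eigenvalue $0$.

\begin{lemma}\label{l:SN}
Problem \eqref{e:SN} has at most one solution. If $u'\in L^2(0,\infty)$ and $\int\varphi^2u=0$, then
\begin{equation}\label{e:key}
4\langle H_\infty^{-1}\varphi u,\varphi u\rangle\le\tfrac12\|u'\|^2 .
\end{equation}
\end{lemma}

\begin{proposition}\label{p:ex}
Let $n=0$. There is $C_0$ such that \eqref{e:st} has a positive solution with $\mathcal I(a)\le C_0$ for all large $h$. Call a positive solution \emph{admissible} if $\mathcal I(a)\le C_0+1$. For large $h$, admissible solutions satisfy on $(0,h)$
\[
\hat U=1-\xi/h+\calO(1/h),\quad\xi-C\le W\le C(1+\xi),\quad|\varphi_h|+|\varphi_h'|+|\varphi_h''|\le Ce^{-\xi}.
\]
As $h\to\infty$, $(\varphi_h,W)\to(\varphi,-2Y)$ locally uniformly, together with $\varphi_h'$ and $\varphi_h''$.
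\end{proposition}

\begin{proof}[Lemma \ref{l:SN}]
We pass to the mass coordinate $q=\int_0^\xi\varphi^2=-Y'$ and put $p(q)=\varphi^2$. The quantity $\varphi'^2+2Y\varphi^2+Y'^2$ is constant, and its limit at infinity is $1$. Since $p_q=2\varphi'/\varphi$, it follows that
\begin{equation}\label{e:p}
-p_{qq}=\frac{2(1-q^2)}{p^2},\qquad p(0)=p(1)=0 .
\end{equation}
The right hand side decreases in $p$. So $p$ is unique by the maximum principle, and it determines $\varphi$ and $Y$.

Let $f(\xi)=\int_0^\xi\varphi^2u$. For $v\in C_c^\infty(0,\infty)$ we have
\[
2\langle\varphi v,\varphi u\rangle-\langle H_\infty\varphi v,\varphi v\rangle=-2\int fv'-\int\varphi^2v'^2\le\int f^2/\varphi^2 .
\]
Taking the supremum over $v$ gives $\langle H_\infty^{-1}\varphi u,\varphi u\rangle\le\int f^2/\varphi^2$.

Let $\mathcal K(q,\tilde q)=\min(q,\tilde q)(1-\max(q,\tilde q))$ be the Dirichlet Green function of $-\partial_q^2$. Since $f_{qq}=u_q$ and $f$ vanishes at $q=0,1$, we have $f=-\int_0^1\mathcal Ku_q\,d\tilde q$. The Cauchy-Schwarz inequality gives
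\[
f(q)^2\le\frac{q(1-q)}2\int_0^1\mathcal K(q,\tilde q)\,u_q(\tilde q)^2\,d\tilde q .
\]
By \eqref{e:p}, $2q(1-q)/p^2\le-p_{qq}/2$. Using $d\xi=dq/p$, we conclude that
\[
4\int_0^\infty\frac{f^2}{\varphi^2}\,d\xi\le\int_0^1u_q(\tilde q)^2\int_0^1\mathcal K(q,\tilde q)\frac{-p_{qq}(q)}2\,dq\,d\tilde q=\frac12\int_0^1p\,u_q^2\,dq=\frac12\|u'\|^2 .
\]
\end{proof}

\begin{proof}[Proposition \ref{p:ex}]
Solutions are the critical points of $\mathcal Q_2-\mathcal Q_4$, where
\[
\mathcal Q_2=\int_0^h\big(a'^2+ha^2+\tfrac14U'^2\big),\qquad\mathcal Q_4=\int_0^h\big(U^2a^2-(a^2-\langle a^2\rangle)^2\big).
\]
Minimize $\mathcal Q_2$ subject to $\mathcal Q_4=1$, over $a\in H^1_0$ and $U\in H^1$ with $U(h)=0$. A nonnegative minimizer exists, and a multiple of it is a positive solution.

Let $\hat a=a/\|a\|$. From $U(\xi)^2\le(h-\xi)\|U'\|^2$ we get
\[
\frac{\mathcal Q_2^2}{\mathcal Q_4}\ge\frac{h+\int\hat a'^2}{h-\int\xi\hat a^2}\ge1+\frac{\mathcal I(a)}h .
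\]
The test pair $U=(h-\xi)/\sqrt h$, $a=\varphi_0/(2\sqrt h)$, with a fixed normalized $\varphi_0\in C_c^\infty(0,\infty)$, gives the value $1+\calO(1/h)$. Hence $\mathcal I(a)\le C_0$ for the minimizer.

Now take any admissible solution. The function $U$ is concave and decreasing, so $U(0)(1-\xi/h)\le U\le U(0)$. The identity $U(0)=4\int(h-\xi)a^2U$ then gives $\|\varphi_h\|^2=1+\calO(1/h)$. Thus $\varphi_h$ is bounded in $H^1$, and $g=\calO(1/h)$. Testing $Ha=0$ with $a$ gives $\int U^2\hat a^2=h+\calO(1)$, whence $\hat U(0)=1+\calO(1/h)$.

The function $Y_h=h(\hat U-1)$ satisfies $Y_h''=-\varphi_h^2\hat U$, $Y_h'(0)=0$ and $Y_h(h)=-h$. Hence $Y_h'\ge-1-\calO(1/h)$, so $Y_h\le-\xi+C$. The lower bound on $U$ gives $Y_h\ge-\xi-C$. Since $W=-Y_h(1+\hat U)-g$, the bounds on $\hat U$ and $W$ follow.

Comparison gives $\varphi_h\le Ce^{-2\xi}$, and the equation $\varphi_h''=W\varphi_h$ bounds the derivatives. Every limit point of $(\varphi_h,Y_h)$ solves \eqref{e:SN}, so Lemma \ref{l:SN} gives convergence.
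\end{proof}

\section{Stability of the sheared states}\label{s:stab}

The mean fields are driven by the charge and the intensity of the wave,
\[
F(w)=\big(2\Im(\bar ab),\,|a|^2\big).
\]
Let $M=\mathrm{diag}(1,\partial^2)$. A direct computation gives, for all $w$ and $Z$,
\[
F'(w)A_0(Z)w+2nF(w)=\big(2\Im(\bar aa''),\,2\Re(\bar ab)\big).
\]
At a steady state we write $F=F(w_*)=(2U|a|^2,|a|^2)$. The identity and its derivatives in $w$ and $Z$ show that
\begin{equation}\label{e:cons}
\Phi=4nMF,\qquad N'(w_*)=MF'(w_*)(A+2n),\qquad F'(w_*)f_z=0 .
\end{equation}

At $n=0$, an admissible solution extends by oddness to $(0,2h)$, and we put $w_*=(a,\rmi Ua)$. The kernel of $H$ is spanned by the odd function $a$, so there is a unique even $a_1$ with $Ha_1=-2Ua$. Then $w_1=(\rmi a_1,a-Ua_1)$ satisfies $Aw_1=w_*$. We set
\[
\fm=\int(a^2-2Uaa_1),\qquad\chi z=-F'(w_*)A^{-1}(1-\Pi_c)f_z,
\]
where $\Pi_c$ is the spectral projection of $A$ for the eigenvalue $0$.

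\begin{proposition}\label{p:0}
For $n=0$ and large $h$, every admissible solution has the following properties.
\begin{itemize}
\item[(a)] The lowest eigenvalues of $H$ satisfy $\alpha_1<\alpha_2=0<\alpha_3$. Moreover $\fm<0$, and $\Pi_c$ has rank two.
\item[(b)] $\langle F,MF\rangle>0$ and $\langle F,(\partial^2+2M\chi)MF\rangle<0$.
\item[(c)] If $z$ has mean zero, $\Re\Lambda\ge0$, and
\begin{equation}\label{e:slow}
\Lambda z=z''+2M\chi z+cMF,\qquad\langle F,z\rangle=0,
\end{equation}
then $z=0$ and $c=0$.
\end{itemize}
\end{proposition}

\begin{theorem}\label{t:amp}
There is $\mu_0$ and a continuous family of admissible solutions for $\mu\ge\mu_0$, $n=0$. For each $\mu_1>\mu_0$ there is $n_1>0$ such that it extends to a continuous family of symmetric solutions of \eqref{e:st} on $[\mu_0,\mu_1]\times[0,n_1]$. These satisfy Hypothesis \ref{h:1} for $n>0$.
\end{theorem}

\begin{proof}[Proposition \ref{p:0}]
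Here $o(1)$ refers to $h\to\infty$, and all norms are $L^2$-norms on $(0,2h)$.

\paragraph{Proof of (a)} The operator $H$ splits into a Neumann and a Dirichlet problem at $\xi=h$. Since $W\ge\xi-C$ on $(0,h)$, the eigenvalues and eigenfunctions of both converge to those of $H_\infty$. The Dirichlet ground state is $a$. Hence $\alpha_1<\alpha_2=0$ and $\alpha_1=o(1)$, while $\alpha_3$ is bounded below by a positive constant.

Let $e_1,e_2$ be the normalized eigenfunctions. With suitable signs, $(e_1\pm e_2)/\sqrt2$ converge to $\varphi$ placed at the left and at the right wall. In particular $\hat Ue_2=e_1+o(1)$. Therefore
\[
\fm=\|a\|^2\big(1+4h\langle H^{-1}\hat Ue_2,\hat Ue_2\rangle\big)=\|a\|^2\big(1+4h(1+o(1))/\alpha_1\big)<0 .
\]

Put $\lambda=\zeta/\sqrt h$. The eigenvalues of $A$ are the points where
\[
\mathcal P(\zeta)=H+2\rmi\zeta\hat U+\zeta^2/h
\]
is singular. Let $\Pi_H$ be the orthogonal projection onto $\mathrm{span}\{e_1,e_2\}$, and $\Pi_H^\perp=1-\Pi_H$. Fix $\zeta_0>0$ small compared with the lower bound on $\alpha_3$. For $|\zeta|\le\zeta_0$, the block $\Pi_H^\perp\mathcal P\Pi_H^\perp$ has a uniformly bounded inverse, and the off-diagonal blocks are $o(1)$. In the basis $(e_1\pm e_2)/\sqrt2$, the remaining block is $\mathrm{diag}(2\rmi\zeta,-2\rmi\zeta)+o(1)$.

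By Rouch\'e's theorem, the determinant of the Schur complement has exactly two zeros in the disc. So $A$ has two eigenvalues there, counted with algebraic multiplicity. Both are accounted for by the Jordan chain $w_*,w_1$. This proves (a).

\paragraph{Computation of $\chi$} Let $\langle\cdot\rangle_\circ$ denote the average over $|\zeta|=\zeta_0$. The block structure shows that $\mathcal P^{-1}$ is uniformly bounded on this circle, and that
\[
\langle\mathcal P^{-1}\rangle_\circ=H^{-1}\Pi_H^\perp+o(1)
\]
in operator norm. Using the complex-linear resolvent of $A$, we have $-A^{-1}(1-\Pi_c)f_z=\langle v\rangle_\circ$ with $v=(\lambda-A)^{-1}f_z$. Explicitly,
\[
\mathcal Pv_1=(\gamma+2Uu-\rmi\lambda u)a,\qquad v_2=(\lambda+\rmi U)v_1+\rmi ua .
\]
For real $z$ it follows that
\[
\chi z=\big(4Ua\,\Re\langle v_1\rangle_\circ+2a\,\Im\langle\lambda v_1\rangle_\circ+2a^2u,\;\;2a\,\Re\langle v_1\rangle_\circ\big).
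\]
Insert $a=\varphi_h/(2\sqrt h)$ and $U=\sqrt h\,\hat U$, and put $[z]=\|\varphi_hu\|+\|\gamma\|$. We obtain
\begin{equation}\label{e:chi}
2\langle\chi z,\tilde z\rangle=4\langle H^{-1}\Pi_H^\perp\hat U\varphi_hu,\hat U\varphi_h\tilde u\rangle+o(1)[z][\tilde z].
\end{equation}

Next we claim that
\begin{equation}\label{e:coer}
4\langle H^{-1}\Pi_H^\perp\hat U\varphi_hu,\hat U\varphi_hu\rangle\le\tfrac12\|u'\|^2+o(1)\big(\|u'\|^2+\|\varphi_hu\|^2\big).
\end{equation}
Take a sequence with $h\to\infty$ and $\|u'\|^2+\|\varphi_hu\|^2=1$. Then $|u|\le C(1+\sqrt\xi)$ on $(0,h)$. Along a subsequence, $u$ converges locally uniformly to some $u_\infty$. By the decay of $\varphi_h$, the function $\Pi_H^\perp\hat U\varphi_hu$ converges in $L^2(0,h)$ to $\varphi(u_\infty-\int\varphi^2u_\infty)$. Its image under $H^{-1}$ is bounded in the form norm. Since $W$ is confining, this image converges in $L^2(0,h)$ to the image of the limit under $H_\infty^{-1}$. The same holds at the right wall. Now \eqref{e:key} and lower semicontinuity give \eqref{e:coer}.

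Both estimates extend to complex $z$ by taking real and imaginary parts. We also need that constants in $u$ do not matter:
\begin{equation}\label{e:gauge}
\chi(1,0)=0,\qquad\langle\chi z,(1,0)\rangle=0 .
\end{equation}
The first identity holds because $f_{(1,0)}=-\rmi w_*$. For the second, note that the first component of $F'(w_*)v$ has integral $2\Im\int a(v_2+\rmi Uv_1)$. This vanishes on the range of $A$, because $Ha=0$.

\paragraph{Proof of (b)} We may replace $F$ by its multiple
\[
\hat F=2\sqrt h\,F=\big(\hat U\varphi_h^2,\;\varphi_h^2/(2\sqrt h)\big).
\]
The second component is $o(1)$ in $H^2$, so $\langle\hat F,M\hat F\rangle\to2\int\varphi^4>0$. By \eqref{e:chi} and \eqref{e:coer},
\[
\langle\hat F,(\partial^2+2M\chi)M\hat F\rangle=-\|\hat F_1'\|^2+\|\hat F_2''\|^2+2\langle\chi M\hat F,M\hat F\rangle\le-\tfrac12\|\hat F_1'\|^2+o(1).
\]
The right hand side tends to $-\int((\varphi^2)')^2<0$.

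\paragraph{Proof of (c)} We write \eqref{e:slow} with $\hat F$, and put $|z|^2=\|u'\|^2+\|\gamma\|^2$. Let $u_\pm$ be the means of $u$ over the two halves of the interval, with weight $\varphi_h^2$. On each half, $\|\varphi_h(u-u_\pm)\|\le C\|u'\|$.

Let $\tilde z$ be obtained from $z$ by subtracting $(u_++u_-)/2$ from $u$. Since $\hat F_1$ is odd, we still have $\langle\hat F,\tilde z\rangle=0$. This gives $u_+-u_-=o(1)[\tilde z]$, and hence $[\tilde z]\le C|z|$. By \eqref{e:gauge}, $z$ may be replaced by $\tilde z$ in all pairings with $\chi$.

Pairing \eqref{e:slow} with $\hat F$ removes the left hand side, and yields $|c|\le C|z|$. Now pair \eqref{e:slow} with $(u,(-\partial^2)^{-1}\gamma)$. The term with $c$ is a multiple of $\langle\hat F,(u,-\gamma)\rangle=-2\langle\hat F_2,\gamma\rangle=o(1)|z|$. Using \eqref{e:chi} and \eqref{e:coer} we find
\[
\Re\Lambda\,\big(\|u\|^2+\langle(-\partial^2)^{-1}\gamma,\gamma\rangle\big)\le-|z|^2+\tfrac12\|u'\|^2+o(1)|z|^2 .
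\]
For large $h$ this forces $z=0$, and then $c=0$.
\end{proof}

\begin{proof}[Theorem \ref{t:amp}]
\paragraph{Nondegeneracy and continuation} Linearize \eqref{e:st} at $n=0$ in the class of symmetric functions. The resulting operator is Fredholm of index zero. Let $(\dot a,u)$ be in its kernel, and let $\gamma$ be the induced variation of $g$. The even function $\Im\dot a$ lies in $\ker H$, so it vanishes. Then $v=(\dot a,\rmi U\dot a+\rmi ua)$ satisfies
\[
Av+f_z=0,\qquad z''+2MF'(w_*)v=0 .
\]
The first equation reads $H\dot a=(2Uu+\gamma)a$, which implies $\langle F,z\rangle=0$. By symmetry, $\Pi_cv$ is a real combination of $w_*$ and $w_1$. Since $F'(w_*)w_*=2F$ and $F'(w_*)w_1=0$, we get $F'(w_*)v=\chi z+cF$ for some $c$. Proposition \ref{p:0}(c) with $\Lambda=0$ gives $z=0$ and $c=0$. Then $2a\dot a=0$, so the kernel is trivial.

By Proposition \ref{p:ex}, $\mathcal I(a)\to\mathcal I(\varphi)\le C_0$. So for $h\ge h_0$ every admissible solution has $\mathcal I(a)<C_0+1$. Admissible solutions with $h$ in a compact interval form a compact set, and positivity is an open condition. The implicit function theorem therefore continues a solution at $h_0$ to all $h\ge h_0$. On $[\mu_0,\mu_1]$ it also continues this family smoothly to small $n$.

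From now on $o(1)$ and $\calO$ refer to $n\to0$, uniformly for $\mu\in[\mu_0,\mu_1]$. The imaginary part of \eqref{e:st} gives $\Im a=na_1+\calO(n^2)$. The number
\[
\fm_n=\int(n+\rmi U)a^2=n(\fm+o(1))
\]
is real by symmetry, and it is negative.

\paragraph{Proof of (i)} The real part of \eqref{e:st} is $H\Re a=-n^2\Re a+2nU\Im a$. Testing with the second eigenfunction of $H$ gives $\alpha_2\|a\|^2=-n^2(\fm+o(1))>0$. Thus the Hermitian form
\[
\|v_2-\rmi Uv_1\|^2+\langle Hv_1,v_1\rangle
\]
is positive definite on a subspace of codimension one. It is the Klein-Gordon energy, and it is conserved by the flow of $A+n$. Hence it vanishes on the span of all generalized eigenvectors of $A+n$ whose eigenvalues have positive real part. So this span has dimension at most one. It contains $w_*$, which proves (i).

\paragraph{Computation of $\sigma$ and $S$} The double eigenvalue of $A$ splits into $0$ and $-2n$. With $a_+=a$ and $a_-=\bar a$, the eigenvectors and the dual functionals are
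\[
w_\pm=\big(a_\pm,(\pm n+\rmi U)a_\pm\big),\qquad l_\pm(f)=\pm\frac1{2\fm_n}\int a_\pm\big(f_2+(\pm n+\rmi U)f_1\big).
\]
Let $\Pi_c$ now be the projection onto both eigenspaces, and define $\chi$ by the same formula as before. Both are continuous at $n=0$. Put
\[
\tilde F=\big(2\Im((n+\rmi U)a^2),\;\Re\, a^2\big).
\]
Since $\Im a=\calO(n)$, we have $\tilde F-F=\calO(n^2)$. Direct substitution gives
\[
\sigma z=\frac{\langle\tilde F,z\rangle}{2\fm_n},\qquad l_-(f_z)=-\frac{\langle F,z\rangle}{2\fm_n},
\]
as well as $F'(w_*)w_+=2F$, $F'(w_*)\rmi w_+=0$ and $F'(w_*)w_-=2\tilde F$. Since $A+2n$ annihilates $w_-$, \eqref{e:cons} yields
\begin{equation}\label{e:S}
\frac Sn=\partial^2+2M\chi+\frac{M\Gamma}n,\qquad\Gamma z=F'(w_*)\Pi_cf_z=\frac{\langle\tilde F,z\rangle F-\langle F,z\rangle\tilde F}{\fm_n}.
\end{equation}

\paragraph{Proof of (ii)} By Proposition \ref{p:0}, $\sigma\Phi\to2\langle F,MF\rangle/\fm<0$. Next,
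\[
\fm_n\langle\tilde F,M\Gamma MF\rangle=\langle\tilde F,MF\rangle^2-\langle\tilde F,M\tilde F\rangle\langle F,MF\rangle .
\]
The right hand side is a Gram determinant up to sign. It is unchanged when $\tilde F$ is replaced by $\tilde F-F$, so it is $\calO(n^4)$. Hence \eqref{e:S} gives
\[
\sigma S\Phi=\frac{2n^2}{\fm_n}\Big(\langle F,(\partial^2+2M\chi)MF\rangle+o(1)\Big)>0 .
\]

\paragraph{Proof of (iii)} Suppose that (iii) fails along a sequence $n\to0$. Since $\Phi\ne0$, we may normalize $\|z\|_{\cZ^s}=1$. From $\langle\tilde F,z\rangle=0$ we get
\[
\frac{\Gamma z}n=\frac{\langle\tilde F-F,z\rangle}{n\fm_n}\,\tilde F .
\]
The coefficient is bounded, so this is a multiple of $F$ up to $\calO(n^2)$. Therefore
\[
(\Lambda/n)z=z''+2M\chi z+\tilde c\,MF+\calO(n^2)
\]
for some $\tilde c$. Pairing with $\tilde F$ shows that $\tilde c$ is bounded. The map $M\chi:\cZ^s\to\cZ^{s-2}$ is compact. If $\Lambda/n$ were unbounded, then $z$ would tend to zero along a subsequence, which contradicts the normalization. So a subsequence converges to a nontrivial solution of \eqref{e:slow}. This contradicts Proposition \ref{p:0}(c).
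\end{proof}

\section{Nonlinear stability and hysteresis}\label{s:proof}

We use the generalized principle of linearized stability \cite[Theorem 2.1]{PSZ}, in the following form. Consider a semilinear heat system whose nonlinearity is $C^1$ from $H^1_0$ to $L^2$. Suppose that the equilibria near $\bu_*$ form a $C^1$-manifold whose tangent space is the kernel of the linearization. Suppose also that $0$ is semisimple, and that the rest of the spectrum lies in the open left half plane. Then $\bu_*$ is stable in $H^1_0$, and nearby solutions converge exponentially to an equilibrium.

\begin{proof}[Theorem \ref{t:main}]
The nonlinearity of \eqref{eq2} is smooth from $H^1_0$ to $L^2$, since $\omega\in H^1$ implies $\nabla\psi\in L^\infty$. The first claim follows from \eqref{e:symb}.

Choose $\mu_0$ and $n_1$ by Theorem \ref{t:amp}, and apply Theorem \ref{t:red} on $[\mu_0,\mu_1]\times[n_0,n_1]$. The eigenvalue $0$ of the linearization in $\bu_\eps$ is simple. By Lyapunov-Schmidt reduction, the equilibria near $\bu_\eps$ lie on a curve, which must consist of the translates of $\bu_\eps$. So the principle applies. In the original variables $\bu_\eps$ is a travelling wave with velocity $-(T^++T^-)/2$. The second symmetry in \eqref{e:sym} gives the other wave. The fourth claim is \eqref{e:pair}.

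For the third claim we return to the variable $X$. By \eqref{e:dec},
\[
\overline{\partial_{x_1}V}=\tfrac12\DT\,\eps\,U_\eps(X),\qquad\mathrm{Nu}=1+R^{-1}\big(\eps^2g_\eps(-1)+\eps^3U_\eps''(-1)\big).
\]
At $n=0$, Proposition \ref{p:ex} gives $U/\sqrt\mu\to-X$ uniformly and $g(-1)=2\langle a^2\rangle\to1/2$ as $\mu\to\infty$. Moreover $\frac12\DT\eps\sqrt\mu=v_0$. It remains to take $\mu_0$ large, then $n_1$ small, and then $\ell_0$ small.
\end{proof}

\begin{proof}[Corollary \ref{c:hyst}]
The waves depend continuously on $\DT\in J$. The resolvent bounds for the linearization, and hence the constants in the stability principle, are locally uniform in $\DT$. So there is $\eta''>0$ such that, for every $\DT\in J$, a solution starting within $\eta''$ of the translates of the wave stays within $\eta'$ of them and converges. Cross $J$ in steps so small that consecutive waves differ by less than $\eta''/2$. After each step, wait until the distance is below $\eta''/2$.

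Then raise $\DT$ above $\DT_*$ in finitely many steps. Solutions are global by the maximum principle. For $\DT>\DT_*$ they converge to $\rho_{ss}$ in $L^2$, by the global stability theorem of \cite{ZHR}, and hence in $H^1$ by parabolic smoothing. Finally, $\rho_{ss}$ is exponentially stable for all $\DT>\DT_0$, by \eqref{e:symb}. So we can return to $\DT_a$ in finitely many small steps. Before each one we wait until the solution is close enough to $\rho_{ss}$ to remain within $\eta'$ of it and converge.
\end{proof}

\begin{remark}
The laminar state is uniformly stable for $\DT$ in compact subsets of $(\DT_0,\infty)$. So no continuation of the waves towards larger $\DT$ can merge with it, and they cannot be continued beyond $\DT_*$. In this sense the transition to the laminar state is necessarily discontinuous. A formal estimate of the tunnelling between the two walls suggests that the stable branch ends in a fold near $\mu=(2/\pi)^2\log^2n$. We have not proved this. Nor do we know whether the weakly damped pair \eqref{e:pair} crosses the imaginary axis at moderate $\mu$, which would give sustained dithering.
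\end{remark}

\end{document}
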